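# Dynamic Suffix Arrays with Almost No Extra Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kempa and Kociumaka (STOC 2022) showed that the suffix array of a text of length $n$ can be maintained under edits and cut-pastes in polylogarithmic worst-case time. Their structure takes $\Omega(n)$ words, which can be far more than the text needs.

We show that this functionality costs almost no space. Given only read access to the current text, stored in any way, $n/\log^c n$ additional *bits* suffice for every constant $c$. More generally, about $n/\tau$ words give time $(\tau\log n)^{O(1)}$. This yields a suffix array in $nH_k+o(n\log\sigma)$ bits with polylogarithmic-time edits. For repetitive texts, we maintain the text and its suffix array in the optimal $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words, where $\delta$ is the substring complexity. That bound was known only in expectation. Finally, we support copy-pastes in $\widetilde O(b)$ time with $\widetilde O(n/b)$-time queries for every $b$. This matches the conditional lower bound of Kempa and Kociumaka and answers their open question. All our structures are deterministic, and all bounds are worst-case.

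## 1 Introduction

The suffix array $\mathrm{SA}$ of a text $T$ lists the starting positions of its suffixes in lexicographic order [MM93]. Together with its inverse $\mathrm{ISA}$ and longest common extension (LCE) queries, it simulates the suffix tree, and so it underlies much of string processing.

It has two weaknesses: it is much larger than the text, and one edit can rearrange all of it. Compressed suffix arrays [GV05, FM05, GNP20, KK23] remove the first weakness for static texts. Kempa and Kociumaka [KK22] removed the second, at the price of storing several words per letter. This leads to the following question.

**Problem 1.1.** How much space does a dynamic suffix array need beyond the text itself, and which updates can it afford?

**Previous Work.** After the polynomial trade-offs of Amir and Boneh [AB20], the structure of [KK22] achieved $O(\log^4 n)$-time SA queries and $O(\log^{3+o(1)}n)$-time edits and cut-pastes. The same paper proved that, under the OMv conjecture [HKNS15], copy-pastes force the product of update and query time to be $n^{1-o(1)}$. It left a matching upper bound open.

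Earlier indexes of size close to the entropy have slow edits. The index of [CHLS07] takes $\widetilde O(\sqrt n)$ amortized time, and that of [SLLM10] takes linear time in the worst case. The index of [MN08] only inserts and deletes whole documents.

For static texts, function inversion gives indexes of $O(n/\tau)$ words on top of a read-only text [CK19, BBM26]. Thankachan [Tha26] recently obtained SA and ISA queries in this space and $\widetilde O(\tau^3)$ time.

For repetitive texts, the static suffix array of [KK23] has optimal size in terms of $\delta$. Nishimoto and Tabei [NT24] gave a dynamic suffix array of this size with polylogarithmic operations. Their structure is randomized, and its space bound holds in expectation.

**Our Results.** An *update* inserts a letter, deletes a letter, or moves a fragment to another place (cut-paste). A *query* is an SA, ISA, or LCE query. Our main theorem places no condition on how the text is stored.

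**Theorem 1.2.** Suppose that any letter of the current version of a dynamic text can be read in one step. For every $\tau\in[2..n]$, there is a deterministic index of $O(n/\tau)+(\tau\log n)^{O(1)}$ words that handles updates and queries in $(\tau\log n)^{O(1)}$ worst-case time.

Thus every dynamic text representation with polylogarithmic access becomes a dynamic suffix array after adding $n/\log^c n$ bits. For example, we reach the $k$th-order empirical entropy $H_k$ with leading constant one.

**Corollary 1.3.** For $k=o(\log_\sigma n)$, a dynamic text can be stored in $nH_k+o(n\log\sigma)$ bits with updates and queries in polylogarithmic worst-case time.

A repetitive text can be much smaller than $n/\log^c n$ bits. Put
$$S=\delta\cdot\max\Big(1,\ \log\frac{n\log\sigma}{\delta\log n}\Big).$$
As a function of $n,\sigma,\delta$, the bound of $O(S)$ words is optimal even for storing the text without supporting queries [KNP23].

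**Theorem 1.4.** A dynamic text can be maintained deterministically in $O(S)$ words, with updates and queries in polylogarithmic worst-case time. Here $S$ refers to the current text. An operation uses polylogarithmically many further words of scratch space.

**Theorem 1.5.** Suppose that the text length stays below $N$. For every $b\in[1..N]$, there is a deterministic structure of $\widetilde O(N)$ words that performs updates, copy-pastes, and deletions of fragments in $\widetilde O(b)$ worst-case time, and queries in $\widetilde O(N/b)$ worst-case time.

Within the same query time, each structure finds the SA interval of any concatenation of $O(1)$ fragments and letters. With LCE queries, this gives pattern counting and the usual suffix tree operations: parent, child, lowest common ancestor, suffix link, and Weiner link.

We do not improve the logarithmic exponents of [KK22] or the static exponent of $\tau$ in [Tha26]. Our exponents are larger, and we have not optimized them.

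**Technical Contributions.** We describe the suffix order by a multiset of local *records*, of which an update changes only a few. The rank of a string among the suffixes is a linear function of this multiset. We may therefore store the multiset as a signed sum of parts, each in a different representation. Querying one length scale at a time, with separate treatment of periodic prefixes, follows [KK22]. Weighted contexts appear in [CEKNP21, KK23].

Theorem 1.2 also needs a deterministic, small-space construction of inversion chains in the style of Hellman [Hel80] and Fiat and Naor [FN99]. The use of inversion to search implicit sets appears in [ACDI24].

For Theorem 1.4, we interleave two known parsing methods. Deterministic coin tossing [CV86, MSU97], applied only to very short phrases, keeps every update fast. Recompression with length restrictions [Jeż15, KRRW24] removes the resulting $\log^* n$ factor from the space. We choose its pairs by a weighted greedy rule in the spirit of [KK23], and we do so within the optimal working space.

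**Related Work.** The dynamic r-index [NT25] has update time governed by the longest repeat. The dynamic index of [NT26] reports occurrences in expected $\delta$-optimal space. Kosolobov [Kos26] builds a static pattern-matching index in $O(\delta\log\frac n\delta)$ working space.

## 2 Preliminaries

Strings are indexed from zero, and $W[i..j)$ denotes a fragment. The text has length $n$ and alphabet $[0..\sigma)$, where $2\le\sigma\le n^{O(1)}$. We use the word RAM with $w=\Theta(\log n)$-bit words. Logarithms are binary, and $\widetilde O$ hides polylogarithmic factors.

The *radius-$m$ context* of a position $i\in[0..|W|]$ is $W[i-m..i+m)$, where cells outside $W$ hold a special blank. We use the periodicity lemma: a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

Let $d_m(T)$ be the number of distinct length-$m$ substrings of $T$, and let $\delta=\max_m d_m(T)/m$. An update creates at most $3m$ new substrings of length $m$, and its inverse is an update. Hence it changes $\delta$ by at most $3$.

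We fix a parameter $k_0\ge0$, which is zero except in the proof of Theorem 1.2. We write $t$ for a quantity of the form $(2^{k_0}\log n)^{O(1)}$. Let $N=2^K>n$ with $K\ge k_0$. We work with the *padded text*
$$W=\#^{256N}\,T\,\#^{256N},\qquad \#=-1.$$
Throughout, $\alpha_k=12\cdot2^k$ and $L_k=64\cdot2^k$.

## 3 Technical Overview

To count the suffixes smaller than a string $P$, we group them by the length of their common prefix with $P$. Suffixes that share at least $L_k$ letters with $P$ either have an *anchor* at a common offset or start inside periodic *runs* with a common root. In both cases, a few two-dimensional range sums over anchor contexts and runs give the count. SA queries reduce to such counts by binary search (Section 6).

Sums permit subtraction. We can thus keep a very compact static structure for an old snapshot and correct it with a small buffer of signed records. The snapshot is replaced in the background before the buffer grows large (Section 7). The main difficulty is to build the static structure deterministically, without exceeding its final size.

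For copy-pastes, we instead write the multiset as a sum over immutable blocks of the text (Section 8).

## 4 Counting in Implicit and Weighted Sets

### 4.1 Implicit Sets

**Lemma 4.1.** Suppose that items $0,\dots,m-1$ have keys accessible only through comparisons. For every integer $\tau\ge2$, there is a structure of $O(m/\tau)$ words that counts the keys smaller than a query key using $(\tau\log m)^{O(1)}$ steps and comparisons. It can be built deterministically using $m(\tau\log m)^{O(1)}$ steps and comparisons, and $O(m/\tau)+(\tau\log m)^{O(1)}$ words.

*Proof.* Put
$$\lambda=\tau^2,\qquad D=\lceil8\lambda\tau\log^2m\rceil,\qquad \varepsilon=(\log^2m)/D.$$
If $m<D^2$, a query scans all keys.

Otherwise, order the items by key, breaking ties by index. Cut this order into *buckets* of $\lambda D$ items, the last possibly smaller, and store the first item of each. These items are found in $O(\tau)$ passes, each collecting the next $\lceil m/\tau\rceil$ items in order. Binary search now gives the bucket $f(x)$ of any item $x$. It also reduces a query to listing the items of one bucket.

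To list buckets, we store a sequence of *tables* and an explicit list for each bucket. Let $U$ be the set of items that the listing procedure below does not yet find. Membership in $U$ is tested by running that procedure. While $|U|>m/\tau$, we add a table. At the end, we put the remaining items of $U$ in the explicit lists.

*Building a table.* Start one chain at each item of $A_0=[0..\lfloor m/D\rfloor)$. For $i=0,\dots,\lambda-1$, we extend the chains from layer $A_i$ to layer $A_{i+1}$. Let $V=U\setminus(A_0\cup\dots\cup A_i)$.

A bucket containing $c>0$ items of $A_i$ receives an interval $I$ of $Dc$ items. We place these intervals consecutively in $[0..m)$, which is possible because $D|A_i|\le m$. For each such bucket, we make two choices by exhaustive search.

1. Choose a prime $p\le Dc$ under which at most $\varepsilon c$ pairs of the $c$ items are congruent. One exists because each difference has at most $\log m$ prime factors, and there are at least $Dc/(2\log m)$ candidate primes. Stop at most $\varepsilon c$ chains so that the remaining items have distinct residues.
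2. Choose $s\in[0..Dc)$ so that the map
$$\varphi_i(x)=\min I+\big(((x\bmod p)+s)\bmod Dc\big)$$
sends as many remaining items as possible into $V$. By averaging over $s$, their number is at least $|V\cap I|/D-\varepsilon c$.

The images are distinct and form $A_{i+1}$. Chains that reach $A_\lambda$ stop there. We store $(I,p,s)$ for each layer and bucket. For each chain, we store its first item under the key (last layer, last item), and we put its last item in the explicit list of that item's bucket.

*Listing bucket $y$.* Report its explicit list. Then consider every table, every layer $i$, and every item in the interval given to $y$ at layer $i$. From that item, follow $\varphi_{i+1},\varphi_{i+2},\dots$ for as long as they are defined. Whenever the current layer and item form a stored key, replay that chain from its first item, and report its items $x$ with $f(x)=y$. Finally, remove duplicates. This takes $(\tau\log m)^{O(1)}$ steps.

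Every item on a chain is found in this way. A last item is in an explicit list. Any other item has its successor in the interval of its own bucket, and following that successor leads to the end of the chain.

*Progress.* We have $|A_i|\ge(1-\varepsilon\lambda)(m/D-1)$, so the intervals of a layer miss at most $\varepsilon\lambda m+D$ items. Also $|U\setminus V|\le\lambda m/D\le\varepsilon\lambda m$, and $D\le m/D\le\varepsilon m$. Summing over buckets, each layer reaches at least
$$\frac{|U|-2\varepsilon\lambda m-D-\varepsilon m}{D}\ \ge\ \frac{|U|-4\varepsilon\lambda m}{D}\ \ge\ \frac{|U|}{2D}$$
new items of $U$. A table therefore removes at least a $\lambda/(2D)$ fraction of $U$, and $O((D/\lambda)\log\tau)=O(D/\tau)$ tables suffice.

A table has $O(m/D)$ chains and $O(m/D)$ triples $(I,p,s)$, so the total size is $O(m/\tau)$. The layers of the table under construction take $O(\lambda m/D)=O(m/\tau)$ words. Each layer takes $m(\tau\log m)^{O(1)}$ time. ∎

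### 4.2 Weighted Points

A *range sum* is the total weight of the points in an axis-parallel rectangle. Weights are signed $O(\log n)$-bit integers. Coordinates are accessed through comparisons, each counted as one step.

**Lemma 4.2** ([Cha88, WL85]). Range sums on $m\le n^{O(1)}$ points, and access to the points in the order of either coordinate, can be supported in $\widetilde O(1)$ steps by:

1. a static structure of $O(m)$ words, built in $\widetilde O(m)$ steps and $O(m)$ words;
2. a structure of $\widetilde O(m)$ words with insertions in $\widetilde O(1)$ worst-case steps.

*Proof.* The second structure is a dynamic range tree. For the first, sort by both coordinates and build a wavelet tree on the resulting permutation, one level at a time. At each level, store every $\lceil\log m\rceil$th prefix sum of the weights. An individual weight is recovered by following its point to a leaf. A query needs $O(\log m)$ prefix sums, each completed from $O(\log m)$ individual weights. ∎

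## 5 Balanced Parsing and Dynamic Strings

### 5.1 The Parsing

A *symbol* is a letter, a *tuple* $(r;X_1,\dots,X_m)$ with $2\le m\le11$, or a *power* $(r;X,m)$ consisting of $m\ge2$ copies of a *base* $X$. Here $r$ is the round that created the symbol. We write $|X|$ for the length of the string to which $X$ expands.

Parsing starts with the letters of a string. Each round replaces some disjoint blocks of at least two consecutive symbols by single symbols. The current symbols cut the string into *phrases*, whose endpoints are *boundaries*.

Rounds are grouped into *levels* $k=0,1,\dots$. Each level has three *stages*, and each stage consists of a run round, a coin round, another run round, and a pair round. A *scheme* gives the symbols distinct integer names at each level, and a side, left or right, at each stage. In level $k$, the rounds act as follows.

- **Run round.** Symbols of length at most $2^k$ are active. Each maximal block of equal active symbols becomes a power.
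- **Coin round.** Symbols of length at most $2^k/h$ are active, with $h$ defined below. In each maximal segment of active symbols, we compute a proper six-colouring and cut before every interior local minimum. The resulting blocks become tuples.
- **Pair round.** Symbols of length at most $2^k$ are active. Each active left symbol followed by an active right symbol forms a tuple with it.

After a run round, adjacent active symbols are distinct. The colouring is that of Cole and Vishkin [CV86]. Starting from the names, we repeatedly replace each colour by $2j+a$, where $j$ is the lowest bit in which it differs from the preceding colour and $a$ is its value in that bit. The first symbol of a segment uses $j=0$. A fixed number $s=O(\log^*n)$ of steps leaves six colours, and we put $h=\max(s+2,11)$. A block has no interior local minimum, so it has at most $11$ symbols.

Let $W_k$ be the sequence obtained from a string $W$ after levels $0,\dots,k-1$. Let $B_k(W)$ be its set of boundaries, including $0$ and $|W|$. The *radius* $\rho(r)$ of round $r$ is the sum, over all rounds up to $r$, of $2^k$ for a round in level $k$. Every round below level $k$ has radius less than $\alpha_k$.

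**Lemma 5.1.** Let $W[x..y)$ and $W'[x'..y')$ be possibly empty fragments that are equal after extension by $\rho(r)$ cells on both sides. After round $r$, the boundaries in $[x..y]$ and $[x'..y']$ correspond. The phrases contained in the two fragments also correspond and have equal symbols.

*Proof.* In a round of level $k$, whether a boundary survives is determined by the phrases contained within distance $2^k$ of it. For run and pair rounds, only the adjacent active phrases matter. A coin round inspects at most $h$ consecutive active phrases on each side, each of length at most $2^k/h$. The symbol of a new phrase is determined by the round and its constituents. The claim follows by induction on $r$. ∎

**Lemma 5.2.**

1. A phrase of $W_k$ longer than $2^k$ is a power whose base has length at most $2^{k-1}$.
2. An interval of length $m$ contains $O(1+hm/2^k)$ elements of $B_k(W)$.

*Proof.* A tuple created in level $j$ has length at most $2^{j+1}$, and a base has length at most $2^j$. This proves the first claim.

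Suppose that an interval has $c$ boundaries before a coin round of level $k$. At most $\lceil c/2\rceil$ survive strictly inside active segments, because local minima are not adjacent. Every other survivor is an end of $W$ or of a phrase longer than $2^k/h$. A level therefore reduces $c$ to at most $c/8+O(1+hm/2^k)$, and induction gives the second claim. ∎

Once $2^k\ge h|W|$, only $O(1)$ phrases remain, and every coin round reduces their number until one is left. Its symbol is the root of the *parse tree* of $W$.

Define the *label* of a boundary $i<|W|$ in $B_k(W)$ as follows. If the phrase starting at $i$ has length at most $2^k$, the label is its symbol. Otherwise, the label is the round and base of that power. The labelled boundaries determine $W_k$, since exponents follow from distances.

**Corollary 5.3.** The radius-$13\cdot2^k$ context of $i$ determines whether $i\in B_k(W)$ and, if so, its label.

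*Proof.* Apply Lemma 5.1 to $[i..i+2^k]$, clipped to $W$. This settles phrases of length at most $2^k$. A longer phrase was created in the first round after which $(i..i+2^k]$ has no boundary. Its base is the phrase that started at $i$ just before that round. ∎

### 5.2 Dynamic Strings

A *grammar* is a search tree of symbols, each stored with its children, length, name, and sides in $O(1)$ words. A string is represented by its root. A new symbol receives an unused name and, unless stated otherwise, is left at every stage. The next lemma adapts the method of [MSU97, ABR00, KK22].

**Lemma 5.4.** For stored strings of polynomial length, the following take $\widetilde O(1)$ time and create $\widetilde O(1)$ symbols:

1. finding the phrase that contains a given position after a given round;
2. storing a concatenation of $O(1)$ letters and fragments of stored strings;
3. computing the longest common prefix or suffix of two fragments, and hence comparing them in either direction.

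*Proof.* The first operation descends the parse tree, using division at powers.

For the second, call the endpoints of the concatenated pieces *seams*. By Lemma 5.1, after round $r$, boundaries and phrases at distance at least $\rho(r)$ from all seams can be read from the source strings. By Lemma 5.2, there are $O(h)$ other phrases, and we compute them round by round. We decide the boundaries near the seams by simulating the round on the nearby phrases of the preceding round. The next boundary farther away is read from a source string or lies near another seam. Given its endpoints, a phrase is unchanged, or is a tuple of at most $11$ earlier phrases, or is a power of its first earlier phrase. In each case we can form its symbol.

Two stored strings are equal exactly when their roots are equal. The third operation is therefore a binary search using the second. ∎

Symbols created only for a query or comparison are deleted afterwards. The parsing of a string depends only on the names and sides of its own symbols. Hence, at every moment, one scheme describes all strings in use.

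## 6 SA Query Algorithm

### 6.1 Runs and Anchors

The *$k$-core* of $W[s..e)$ is the interval $[s+\alpha_k..e-\alpha_k]$. A fragment is *$k$-plain* if it has length at least $26\cdot2^k$, has a period at most $2^{k-1}$, and has no element of $B_k(W)$ in its $k$-core. By Lemma 5.1, this depends only on its content.

A *$k$-run* is a $k$-plain fragment that cannot be extended in either direction with the same shortest period. A *$k$-anchor* is an element of $B_k(W)$ or an endpoint of a $k$-run.

**Lemma 6.1.** Let $F$ be $k$-plain with shortest period $p$. Every fragment of length at least $26\cdot2^k$ whose content occurs in $F[0..p)^\infty$ is $k$-plain. Its core lies inside a power in the parse tree whose base expands to one fixed rotation $Y$ of $F[0..p)$. The string $Y$ does not depend on $k$.

*Proof.* The core of $F$ contains every phase modulo $p$. By Lemma 5.1, after any round below level $k$, whether a core position is a boundary depends only on its phase. The same set of phases applies to all the fragments in question, which proves the first claim.

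Let $r$ be the first round after which this set is empty. That round creates a phrase containing the core. The phrase is longer than $2^k$, so it is a power with some base $X$, and it stays inactive below level $k$. Just before round $r$, the boundaries in the core are $|X|$ apart and invariant under shifts by $p$. Hence $|X|$ divides $p$. Since $|X|$ is also a period of the core, minimality of $p$ gives $|X|=p$.

Thus exactly one phase is a boundary just before round $r$, and $Y$ starts at that phase. Neither $r$ nor this phase depends on $k$. ∎

We call $Y$ the *periodic root*. The lemma shows that a $k$-run starts at $i$ exactly when $W[i..i+26\cdot2^k)$ is $k$-plain and its shortest period does not extend to the left. Ends are symmetric. Being a $k$-anchor is therefore determined by the radius-$L_{k+1}$ context.

**Lemma 6.2.** Given a stored string $X$ of length $L_k$, in time $t$ we can obtain one of the following:

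- **(a)** an offset $a\in[1..L_k)$ such that $j+a$ is a $k$-anchor whenever $X$ occurs at $j$ in $W$;
- **(b)** the information that $X$ is $k$-plain, its periodic root $Y$, and $\phi\in[0..|Y|)$ with $X=Y^\infty[\phi..\phi+L_k)$.

*Proof.* If the core of $X$ contains an element of $B_k(X)$, return it as $a$. Otherwise, $X[\alpha_k..L_k-\alpha_k)$ lies inside one power and is $k$-plain. Extend it periodically within $X$ to $X[s..e)$. By Lemma 6.1, in every occurrence of $X$ this fragment extends to a $k$-run. Return $a=s$ if $s>0$, and otherwise $a=e$ if $e<L_k$. In the remaining case $X$ is $k$-plain, and the power gives $Y$ and $\phi$. ∎

### 6.2 Records

We use three kinds of *windows* in $W$:

- a *short window* is any fragment of length $L_{k_0}$;
- a *$k$-window*, for $k\in[k_0..K]$, is a fragment of length $2L_{k+1}$ centred at a $k$-anchor;
- a *run window* is a fragment that is a $k$-run for some $k\in[k_0..K]$, extended by one letter on each side. It counts once even if several $k$ qualify.

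The *record* of a window is its kind and content. We store it as a reference to a fragment of a stored string. Let $\mathrm{Rec}(W)$ be the multiset of all records.

**Lemma 6.3.** Whether a fragment is a window of a given kind depends only on its content. At most $t$ windows contain any given letter of $W$, and they can be listed in time $t$.

*Proof.* The first claim was established in Section 6.1. Short windows are immediate. For each $k$, list the $O(h)$ phrases of $W_k$ that come within distance $2L_{k+1}$ of the letter. Every relevant $k$-run has its core inside one of them. Extend each power longer than $2^k$ periodically in both directions, and test the definition of a $k$-run. This finds all the relevant anchors and runs. ∎

A $k$-record gives the point (reversed left half, right half).

For a run record, write the run as $Y^\infty[u..v)$, where $Y$ is its periodic root, $p=|Y|$, and $0\le u<p$. Its *type* is $-$ if the next letter is smaller than $Y^\infty[v]$, and $+$ otherwise. A run record of weight $\omega$ contributes to three point sets. In each, its first coordinate is $(Y,\text{type},v-u)$. The second coordinates and weights are
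$$(u,\ \omega),\qquad(v\bmod p,\ \omega),\qquad(0,\ \omega\lfloor v/p\rfloor).$$

**Assumption 6.4.** We have $m$ polynomial-size lists of records with signed weights, whose formal sum is $\mathrm{Rec}(W)$. In time $t$, each list supports range sums on the point sets above, access to its $k$-records in the order of their right halves, and computing the total weight of its short records smaller than a given string.

### 6.3 Computing Ranks

Consider the $n$ suffixes of $W$ that start inside $T$. They are ordered like the suffixes of $T$. For a string $P$ with $P[0]\ne\#$ and $|P|\le L_{K+1}$, let $\mathrm{rank}(P)$ be the number of them that are smaller than $P$. They are all longer than $P$, so being smaller requires a mismatch. We allow $P$ to contain the letter $\sigma$.

**Proposition 6.5.** Under Assumption 6.4, $\mathrm{rank}(P)$ can be computed in time $mt$ for any such stored string $P$.

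*Proof.* First count the smaller suffixes that share fewer than $L_{k_0}$ letters with $P$. They correspond to the short records that do not start with $\#$ and are smaller than $P[0..\min(|P|,L_{k_0}))$. This is a difference of two supported sums.

Now fix $k\in[k_0..K]$ with $L_k<|P|$, and put $X=P[0..L_k)$ and $P'=P[0..\min(|P|,L_{k+1}))$. We count the suffixes that start with $X$ and are smaller than $P'$. Summing over $k$ completes the rank. Apply Lemma 6.2 to $X$. The padding ensures that all windows used below lie within $W$.

*Case (a).* The desired suffixes correspond bijectively to the $k$-windows whose left half ends with $X[0..a)$ and whose right half $Z$ satisfies
$$X[a..L_k)\preceq Z\prec P'[a..|P'|).$$
This is one range sum per list.

*Case (b).* Put $p=|Y|$ and $Q=Y^\infty[\phi..\infty)$. For $\ell\ge L_k$, every occurrence of $Q[0..\ell)$ lies in a unique $k$-run with periodic root $Y$. That run lies inside $T$, because it repeats a letter other than $\#$ at least three times with period $p$, so it has a record. Let $F^\pm(\ell)$ count these occurrences in runs of type $\pm$.

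A run $Y^\infty[u..v)$ with $v-u\ge\ell$ has one occurrence for each integer in $[u..v-\ell]$ congruent to $\phi$ modulo $p$. Their number is
$$\Big\lfloor\frac vp\Big\rfloor-\Big\lfloor\frac{\ell+\phi}p\Big\rfloor-\big[v\bmod p<(\ell+\phi)\bmod p\big]+\big[u\le\phi\big],$$
where square brackets denote indicators. Hence $F^\pm(\ell)$ takes four range sums per list.

Let $x$ be the length of the longest common prefix of $P'$ and $Q$. For a suffix starting with $X$, let $d$ be the length of its longest common prefix with $Q$.

- If $d<x$, the suffix is smaller than $P'$ exactly when its run has type $-$. This contributes $F^-(L_k)-F^-(x)$. If $x=|P'|$, there is no other contribution.
- If $d>x$, the suffix is smaller exactly when $Q[x]<P'[x]$. In that event, we add $F^-(x+1)+F^+(x+1)$.
- If $d=x$, a $k$-run ends at offset $x$. We count the $k$-records whose left half ends with $P'[0..x)$ and whose right half is smaller than $P'[x..|P'|)$ and does not start with $Q[x]$. This takes at most two range sums per list. ∎

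### 6.4 The Final Query Algorithm

**Proposition 6.6.** Under Assumption 6.4, SA and ISA queries take time $mt$.

*Proof.* We have $\mathrm{ISA}[j]=\mathrm{rank}(T[j..n))$. If $P^+$ is $P$ with its last letter increased by one, the suffixes starting with $P$ have ranks in $[\mathrm{rank}(P)..\mathrm{rank}(P^+))$.

Let $U$ be the padded suffix of rank $i$. Two rank computations tell us whether $P$ is a prefix of $U$ and, if not, which of the two is smaller. We first find $U[0..L_{k_0})$ letter by letter, using binary search over the alphabet.

Given $X=U[0..L_k)$, we find $U[0..L_{k+1})$ as follows. Apply Lemma 6.2. In case (b), use binary search to find the largest $a\le L_{k+1}$ such that $Y^\infty[\phi..\phi+a)$ is a prefix of $U$. If $a=L_{k+1}$, we are done. Otherwise, in either case, we know $U[0..a)$ for an offset $a\ge1$ at which $U$ has a $k$-anchor.

For each right half $Z$ of a stored $k$-record, consider the candidate consisting of the first $L_{k+1}$ letters of $U[0..a)Z$. All candidates have the same length, and $U[0..L_{k+1})$ is among them. It is therefore the largest candidate not exceeding $U$. Records whose weights cancel do no harm.

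The candidates form $m$ sorted lists, which we search together as in [FJ82]. Take the median of the undecided part of each list, and compare $U$ with the median of these medians, weighted by the sizes of the parts. This decides a constant fraction of the remaining candidates, so $O(\log n)$ rank computations suffice.

Finally, binary search finds the first $\#$ in $U[0..L_{K+1})$. If it is at offset $\ell$, then $\mathrm{SA}[i]=n-\ell$. ∎

LCE queries follow directly from Lemma 5.4.

## 7 Dynamic Text Implementation

### 7.1 Updates

A *fresh structure* for a snapshot of the text uses the least power of two $N$ exceeding $\max(2n,2^{k_0})$. It consists of a grammar with just the symbols of $W$, a static list representing $\mathrm{Rec}(W)$, and an empty *buffer*. The buffer is a second list, stored using Lemma 4.2(2).

**Lemma 7.1.** An update can be processed in time $t$, using $t$ additional words, so that Assumption 6.4 continues to hold with $m=2$.

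*Proof.* Store the new padded text $W'$ using Lemma 5.4, and keep all old symbols. Apart from one inserted or deleted letter, $W$ and $W'$ consist of the same $O(1)$ fragments, possibly reordered. By Lemma 6.3, the windows inside these fragments give the same records in both strings. Every other window contains the extra letter or an end letter of a fragment, so we can list them all. Insert those of $W$ into the buffer with weight $-1$, and those of $W'$ with weight $+1$. ∎

### 7.2 A Fresh Structure in Sublinear Space

**Proposition 7.2.** Let $k_0=\lceil\log(\tau h)\rceil$. Given read access to a snapshot, a fresh structure can be built in time $nt$ using $O(n/\tau)+t$ words. It requires continued read access to the snapshot.

*Proof.* Make all symbols left. Below level $k_0$, name each symbol by a binary encoding of its entire nested description. By Lemma 5.2(1), this has $O(2^{k_0}\log n)$ bits. These levels can thus be simulated without a dictionary.

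We test every position by parsing its radius-$13\cdot2^{k_0}$ context, as in Corollary 5.3. This gives the $O(1+hN/2^{k_0})=O(n/\tau+h)$ phrases of $W_{k_0}$. For each distinct symbol among them, store only the endpoints of one occurrence. Its encoding can be recomputed in time $t$ from its label and length.

Keep these symbols in a search tree ordered by encoding, and give them ordinary short names for levels $k_0$ and above. Such symbols created by later operations store their encodings explicitly. The rest of the parse tree is built directly. It has no more internal nodes than $W_{k_0}$ has phrases. Lemma 5.4 now holds with time and added space $t$, since the lower parts of parse trees are read from the encodings.

There are $O(1+hN/2^k)$ $k$-windows. Distinct runs with lengths in $[\ell..2\ell)$ have periods below $\ell/26$, so they overlap in fewer than $\ell/13$ letters. Hence there are $O(N/2^{k_0})$ run windows in total. We list all these windows by scanning $W$, and we store them using Lemma 4.2(1).

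For short records, apply Lemma 4.1 with the short windows as items. A comparison reads $O(2^{k_0})$ letters. ∎

### 7.3 A Fresh Structure in Optimal Compressed Space

Here $k_0=0$. Put $\mu(m)=\min\big(\delta,\lceil n/m\rceil,(\sigma+2)^{2m}\big)$. We begin with the counting argument of [KNP23].

**Lemma 7.3.** Let $Z$ be a set of positions of $W$ with at most $c$ elements in any interval of length $m$. If membership in $Z$ is determined by the radius-$m$ context, then the elements of $Z$ have $O(c\,\mu(m))$ distinct such contexts. Moreover, $\sum_{j=0}^{O(\log n)}\mu(C2^j)=O(S)$ for every constant $C\ge1$.

*Proof.* Split the positions into blocks $[bm..(b+1)m)$, and call a block *new* if it contains the leftmost position with some context. It suffices to show that $O(\mu(m))$ blocks are new. The second and third bounds in $\mu$ are immediate.

For all but $O(1)$ new blocks, the $m$ fragments of length $4m$ starting in $(bm-2m..bm-m]$ lie inside $W$. Each contains a leftmost context and so is itself a leftmost occurrence. The number of new blocks is thus at most $d_{4m}(W)/m+O(1)=O(\delta)$.

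In the sum, terms with $(\sigma+2)^{2C2^j}\le\delta$ contribute $O(\delta)$, and terms with $2^j\ge n/\delta$ contribute $O(\delta+\log n)$. Each other term is at most $\delta$. If $\delta\ge\sqrt n$, there are $O(S/\delta)$ other terms. If $\delta<\sqrt n$, then $S=\Omega(\delta\log n)$. In both cases the sum is $O(S)$. ∎

**Proposition 7.4.** Suppose that $W$ is stored in an old grammar, where its parse tree has $G$ distinct symbols. Then $\delta=O(G)$. A fresh structure of $O(S)$ words can be built in $\widetilde O(G)$ time and $O(G+S)+\widetilde O(1)$ words.

*Proof.* We parse $W$ again, choosing the sides as we go. The old grammar is used to compare fragments.

*Step 1: Marks.* Fix one occurrence of each old symbol, and mark the boundaries between its children. For a power, mark only the first such boundary. Also mark $0$, $|W|$, and one occurrence of each letter.

Every substring has an occurrence touching a mark. To see this, move the lowest node containing it to the fixed occurrence of that symbol. If the node is a power, also shift the substring so that it starts in the first child. There are $O(G)$ marks, so $\delta=O(G)$. Moreover, every radius-$m$ context occurs within distance $m$ of a mark.

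*Step 2: Choosing sides.* Put $q=3/4$, $g=\lceil\log_{32/27}h\rceil$, and $\mu_j=\mu(L_{j+1})$. Number the stages so that level $k$ has stages $3k,3k+1,3k+2$. Let $A_s(j)$ be the number of distinct radius-$L_{j+1}$ contexts of the boundaries present at the start of stage $s$, and let $a_j=A_{3j}(j)$. We will ensure that
$$\sum_j a_j=O(S).\tag{7.1}$$

Consider the pair round of stage $s$ in level $k$. For each $j\in(k..k+g]$, take every distinct radius-$L_{j+1}$ context of a current boundary that lies between two active symbols $X,Y$. The context determines $X$ and $Y$, and $X\ne Y$. Add weight $q^{3j-s-1}$ to the edge $X\to Y$.

Uniformly random sides would send a quarter of the weight from left to right in expectation. We achieve at least this much by fixing the sides one at a time with conditional expectations. A boundary whose edge goes from left to right disappears.

Every boundary without an edge is an end of $W$ or of a phrase longer than $2^k$. By Lemma 7.3, such boundaries have $O(2^{j-k}\mu_j)$ distinct contexts. Since $2q^3=27/32$, we obtain
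$$\sum_j q^{3j-s-1}A_{s+1}(j)\le\sum_j q^{3j-s}A_s(j)+O\Big(\sum_j(27/32)^{j-k}\mu_j\Big),$$
with all sums over $j\in(k..k+g]$.

Let $\Psi_k=\sum_{j=k+1}^{k+g}q^{3(j-k)}A_{3k}(j)$. By Lemmas 5.2(2) and 7.3, the last term of $\Psi_{k+1}$ is $O(q^{3g}2^gh\,\mu_{k+g+1})=O(\mu_{k+g+1})$. The three stages of level $k$ therefore give
$$a_{k+1}+\Psi_{k+1}\le\Psi_k+O\Big(\mu_{k+g+1}+\sum_{j=k+1}^{k+g}(27/32)^{j-k}\mu_j\Big).$$
Initially, $a_0+\Psi_0=O(\sum_{j\le g}\mu_j)$. Summing over $k$ and applying Lemma 7.3 proves (7.1). The same bound holds for the partial sums during the construction.

*Step 3: Size.* Consider a symbol created in level $k$ with length below $24\cdot2^k$. It is determined by its round and the radius-$L_{k+1}$ context of its left endpoint, so there are at most $12a_k$ such symbols. There are $O(\delta)$ letters.

Every other symbol is a power whose length exceeds the radius of its round. Such powers with lengths in $[\ell..2\ell)$ are disjoint in the parse tree, since a proper descendant of a power has at most half its length. Each is determined by the radius-$4\ell$ context of its start. By Lemma 7.3, there are $O(S)$ distinct ones over all dyadic $\ell$.

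The same argument bounds the number of distinct run records, because runs with lengths in $[\ell..2\ell)$ overlap in fewer than $\ell/13$ letters. There are $O(\delta)$ distinct short records. There are $a_k+O(\mu_k)$ distinct $k$-records, since an interval of length $L_{k+1}$ contains $O(1)$ endpoints of $k$-runs. The total is $O(S)$.

*Step 4: Access to the unfinished parsing.* We must be able to list the labelled boundaries of the new $W_k$ in any interval $[i..i+2^k]$. If $2^k\le\log^2n$, we simulate the parsing from the surrounding letters.

For larger $k$, we keep a table. Its keys are the distinct radius-$30\cdot2^k$ contexts of the *old* boundaries $b\in B_k(W)$. Each key stores the new labelled boundaries within distance $16\cdot2^k$ of $b$, which it determines by Corollary 5.3.

If an old boundary lies within distance $15\cdot2^k$ of $i$, its entry answers the request. Otherwise, $W[i-13\cdot2^k..i+14\cdot2^k)$ lies inside an old power with base length at most $2^{k-1}$. Shift $i$ left by a multiple of that length until its distance from the start of the power is in $[14\cdot2^k..15\cdot2^k]$. This preserves the relevant context and reduces to the first case.

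The table has $O(h\,\mu(30\cdot2^k))$ entries of $O(h)$ words, for a total of $O(h^2\min(\delta,n/\log^2n))$. If $\delta\le n/\log^{3/2}n$, then $S=\Omega(\delta\log\log n)$, and the total is $O(S)$ because $h=O(\log^*n)$. Otherwise, the total is $O(\delta)$.

With this access, we can simulate the rounds of level $k$ on any interval of length $\widetilde O(2^k)$ in $\widetilde O(1)$ time. We start with a sufficient margin and discard $2^k$ positions from each end per round. Only phrases known to be correct enter the new grammar, so it never exceeds its final size.

To build the graph of Step 2, we simulate near every mark. This produces $\widetilde O(G)$ contexts. We enumerate the distinct ones in $\widetilde O(1)$ passes, each collecting the next $G$ in sorted order. The graph has at most $a_k=O(S)$ distinct edges. Once all sides of level $k$ are fixed, we build the next table by simulating near the marks, and we discard the previous table. We stop when the label at position $0$ is the root.

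*Step 5: The static list.* In decreasing order of rounds, compute one occurrence and the number of occurrences of each new symbol. Every window has a unique lowest node containing it.

For a tuple, list the windows inside its fixed occurrence that cross a boundary between children. For a power, list those that start in the first child and cross its end, and count each once for every shift by a multiple of the base length that stays inside the power. Multiply by the number of occurrences of the symbol, and add up equal records in a search tree. Finally, apply Lemma 4.2(1).

All steps take $\widetilde O(G+S)=\widetilde O(G)$ time. ∎

### 7.4 Summary

*Proof of Theorems 1.2 and 1.4.* We use global rebuilding [Ove83]. Give each fresh structure a budget $G$. It is $\lceil n/\tau\rceil$ for Theorem 1.2 and the number of symbols for Theorem 1.4. In the latter case, $\delta=O(G)$ and $G=O(S)=O(\delta\log n)$.

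Let $E=\lfloor G/t\rfloor$. We take $t$ large enough to bound the cost in Lemma 7.1 and all scratch space, and to ensure that $E\le n/100$. For Theorem 1.4, we also ensure that $E\le\delta/100$.

A *phase* consists of $2E$ updates, where $E$ belongs to the live structure. The live structure serves all operations using Lemma 7.1 and Proposition 6.6. During the first $E$ updates, we build a fresh structure for the text as it was at the start of the phase. During the next $E$ updates, we replay the updates of the phase on the new structure, two at a time. The new structure then becomes live, and the old one is released in the background. If $E=0$, we instead rebuild immediately after the next update.

Within two consecutive phases, $n$ changes by less than a factor of two, and so does $\delta$ in the case of Theorem 1.4. In particular, $n<N$ holds throughout the life of each structure. By Propositions 7.2 and 7.4, the background work is $t^{O(1)}$ per update. The buffers and added symbols take $O(Et)=O(G)$ words per phase. This gives the stated bounds.

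It remains to provide access to the snapshots. For Theorem 1.4, we store the newly padded snapshot in the live grammar, which does not delete its symbols. The very first structure is obtained by parsing the initial text directly and applying Proposition 7.4.

For Theorem 1.2, we keep, for each of the two snapshots in use, a description of the current text as a sequence of snapshot fragments and inserted letters. Two linked balanced trees order the fragments by current position and by snapshot position. Each deleted letter is read and saved before its deletion. This takes $O(1)$ words per update and turns a snapshot read into $O(\log n)$ steps and at most one read of the current text. ∎

*Proof of Corollary 1.3.* Munro and Nekrich [MN15] store a string in $nH_k+o(n\log\sigma)$ bits, for $k=o(\log_\sigma n)$, with access, insertion, and deletion in polylogarithmic worst-case time.

To add cut-pastes, split $T$ into pieces of length $\Theta(w^3)$, and store their concatenation in any order in that structure. Two balanced trees record the text order and the storage order. An update deletes and re-creates $O(1)$ pieces, letter by letter.

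The stored string and $T$ differ in $O(kn/w^3)$ pairs (length-$k$ context, next letter). Each pair affects $nH_k$ by $O(\log n)$ bits, so the difference is $o(n)$ bits. Now apply Theorem 1.2 with $\tau=w^2$. ∎

## 8 A Matching Upper Bound for Copy-Pastes

A copy-paste inserts a copy of any fragment at any position. Assume the OMv conjecture, and let $\alpha,\beta>0$ satisfy $\alpha+\beta<1$. Kempa and Kociumaka [KK22, Section 11] show that no structure with polynomial preprocessing supports copy-pastes in $O(n^\alpha)$ time and ISA or SA queries in $O(n^\beta)$ time. The text length at most doubles in their reduction. Under that conjecture, Theorem 1.5 is therefore optimal up to subpolynomial factors along the whole trade-off. The upper bound itself is unconditional.

*Proof of Theorem 1.5.* Round $N$ up to a power of two, put $k_0=0$, and make all symbols left. Store $W$ in a grammar. Also partition it into *blocks* with lengths in $[b..2b)$.

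Each block is immutable and owns a static list of the records of the windows inside it. By Lemmas 6.3 and 4.2, this list is built in $\widetilde O(b)$ time. It is valid for every copy of the block, because being a window depends only on content.

Keep the sequence of pointers to blocks in a persistent balanced tree that supports splitting and concatenation. Any of the allowed changes makes $O(1)$ splits and concatenations in this tree and one call to Lemma 5.4(2). Only $O(1)$ blocks are cut. We merge their remains with neighbouring blocks and create $O(1)$ new blocks of the proper length. This takes $\widetilde O(b)$ time.

For a query, enumerate the $O(N/b)$ blocks, with repetitions. List the $\widetilde O(N/b)$ windows that cross a border between blocks, each once, and build a temporary static list for them. Every window lies inside one block or crosses a border. These lists thus satisfy Assumption 6.4 with $m=O(N/b)$, and Proposition 6.6 answers the query in $\widetilde O(N/b)$ time.

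Building the whole structure takes $\widetilde O(N)$ time. We rebuild it in the background every $\Theta(N/b)$ changes, as in Section 7.4. This adds $\widetilde O(b)$ time per change and keeps the space at $\widetilde O(N)$ words. ∎

## References

- [AB20] A. Amir, I. Boneh. Update query time trade-off for dynamic suffix arrays. ISAAC 2020.
- [ABR00] S. Alstrup, G. S. Brodal, T. Rauhe. Pattern matching in dynamic texts. SODA 2000.
- [ACDI24] B. Aronov, J. Cardinal, J. Dallant, J. Iacono. A general technique for searching in implicit sets via function inversion. SOSA 2024.
- [BBM26] Bibbens, Borevitz, McCauley. Space-efficient text indexing with mismatches using function inversion. STOC 2026.
- [CEKNP21] A. R. Christiansen, M. B. Ettienne, T. Kociumaka, G. Navarro, N. Prezza. Optimal-time dictionary-compressed indexes. ACM Trans. Algorithms, 2021.
- [Cha88] B. Chazelle. A functional approach to data structures and its use in multidimensional searching. SIAM J. Comput., 1988.
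- [CHLS07] H.-L. Chan, W.-K. Hon, T.-W. Lam, K. Sadakane. Compressed indexes for dynamic text collections. ACM Trans. Algorithms, 2007.
- [CK19] H. Corrigan-Gibbs, D. Kogan. The function-inversion problem: barriers and opportunities. TCC 2019.
- [CV86] R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. Inf. Control, 1986.
- [FJ82] G. N. Frederickson, D. B. Johnson. The complexity of selection and ranking in X+Y and matrices with sorted columns. JCSS, 1982.
- [FM05] P. Ferragina, G. Manzini. Indexing compressed text. J. ACM, 2005.
- [FN99] A. Fiat, M. Naor. Rigorous time/space trade-offs for inverting functions. SIAM J. Comput., 1999.
- [GNP20] T. Gagie, G. Navarro, N. Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. J. ACM, 2020.
- [GV05] R. Grossi, J. S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. SIAM J. Comput., 2005.
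- [Hel80] M. Hellman. A cryptanalytic time-memory trade-off. IEEE Trans. Inf. Theory, 1980.
- [HKNS15] M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
- [Jeż15] A. Jeż. Approximation of grammar-based compression via recompression. Theor. Comput. Sci., 2015.
- [KK22] D. Kempa, T. Kociumaka. Dynamic suffix array with polylogarithmic queries and updates. STOC 2022; arXiv:2201.01285.
- [KK23] D. Kempa, T. Kociumaka. Collapsing the hierarchy of compressed data structures: suffix arrays in optimal compressed space. FOCS 2023.
- [KNP23] T. Kociumaka, G. Navarro, N. Prezza. Toward a definitive compressibility measure for repetitive sequences. IEEE Trans. Inf. Theory, 2023.
- [Kos26] D. Kosolobov. Compressed index with construction in compressed space. CPM 2026; arXiv:2602.13735.
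- [KRRW24] T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. SIAM J. Comput., 2024.
- [MM93] U. Manber, G. Myers. Suffix arrays: a new method for on-line string searches. SIAM J. Comput., 1993.
- [MN08] V. Mäkinen, G. Navarro. Dynamic entropy-compressed sequences and full-text indexes. ACM Trans. Algorithms, 2008.
- [MN15] J. I. Munro, Y. Nekrich. Compressed data structures for dynamic sequences. ESA 2015.
- [MSU97] K. Mehlhorn, R. Sundar, C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. Algorithmica, 1997.
- [NT24] T. Nishimoto, Y. Tabei. Dynamic suffix array in optimal compressed space. arXiv:2404.07510.
- [NT25] T. Nishimoto, Y. Tabei. Dynamic r-index: an updatable self-index in LCP-bounded time. arXiv:2504.19482.
- [NT26] T. Nishimoto, Y. Tabei. Dynamic grammar-compressed self-index in δ-optimal space. ESA 2026; arXiv:2604.24080.
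- [Ove83] M. H. Overmars. The Design of Dynamic Data Structures. Springer, 1983.
- [SLLM10] M. Salson, T. Lecroq, M. Léonard, L. Mouchard. Dynamic extended suffix arrays. J. Discrete Algorithms, 2010.
- [Tha26] S. V. Thankachan. Tiny suffix arrays. arXiv:2610.35543.
- [WL85] D. E. Willard, G. S. Lueker. Adding range restriction capability to dynamic data structures. J. ACM, 1985.
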